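\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\pro}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\LV}[1]{\Lambda_{\mathcal{V}({#1})}}
\newcommand{\LE}[1]{\Lambda_{\mathcal{E}({#1})}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Higher index and the numbers $12$ and $24$]{Reflexive polytopes of higher index\\and the numbers $12$ and $24$}
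\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprzyk and Nill proved that an $l$-reflexive polygon $P$ and its dual $lP^*$ have twelve boundary lattice points between them. We show that this is exactly the equality case of an inequality valid for all lattice polygons with the origin in their interior. We extend their theorem to every dimension, for polytopes whose faces of equal dimension have equal local index. In dimension three this condition decides when their ``number $24$'' conjecture holds. The conjecture fails for every $l\geq2$, and the sum in question takes precisely the even values from $8$ upwards. Finally, every rational polytope of dimension at least three is projectively equivalent to an $l$-reflexive polytope. In particular, their question on the vertex lattice has a negative answer.
\end{abstract}
\maketitle

\section{Introduction and main results}

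\subsection{Notation}
Throughout, $N\cong\Z^n$ is a lattice of rank $n\geq2$ with dual lattice $M$, and $P\subset N_\Q$ is an $n$-dimensional polytope with the origin in its interior. Its dual is
$$P^*:=\{y\in M_\Q\mid\pro{y}{x}\leq1\text{ for all }x\in P\}.$$
We write $\Vol(G)$ for the normalised volume of a face $G$ with respect to the lattice in its affine span. For an edge this is the lattice length. The sum of the volumes of the facets is $\Vol(\partial P)$. The \emph{vertex lattice} $\LV{P}$ and the \emph{edge lattice} $\LE{P}$ are generated by the vertices of $P$ and by the lattice points on its edges, respectively.

Following Kasprzyk and Nill~\cite{KN12}, a lattice polytope $P$ is \emph{$l$-reflexive} if its vertices are primitive and each facet $F$ is cut out by an equation $\pro{u_F}{x}=l$ with $u_F\in M$ primitive. Equivalently, all vertices of $P$ and of $lP^*$ are primitive lattice points. Then $lP^*$ is $l$-reflexive too, and we denote by $G^*$ the face of $lP^*$ dual to a face $G$ of $P$. The case $l=1$ gives Batyrev's reflexive polytopes~\cite{Bat94}.

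\subsection{The ``number $12$''}
A $1$-reflexive polygon and its dual have twelve boundary lattice points in total~\cite{PRV00,HS02}. The main theorem of Kasprzyk and Nill~\cite[Theorem~1.6]{KN12} says that the same is true of an $l$-reflexive polygon $P$ and $lP^*$. Our first result removes the hypothesis of $l$-reflexivity and supplies a converse.

\begin{thm}\label{thm:12}
Let $P$ be any lattice polygon with the origin in its interior, and let $l$ be any positive integer such that $lP^*$ is a lattice polygon. Then
$$\abs{\partial P\cap N}+\abs{\partial(lP^*)\cap M}\geq12,$$
with equality if and only if $P$ is $l$-reflexive.
\end{thm}

Dais~\cite{Dai18} gave a second proof of the theorem of Kasprzyk and Nill, and versions for non-convex loops appear in~\cite{HM12,CH19}. The closest earlier inequality is due to Batyrev and Schaller~\cite[Corollary~4.5]{BS17}; see also~\cite{BHSW23}. It states that $\Vol(P)+\Vol(P^*)\geq12$ when the vertices of $P$ are primitive. There equality holds only for $1$-reflexive polygons, so higher index is not detected.

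\subsection{Uniform polytopes}
The proof in~\cite{KN12} rests on the fact that an $l$-reflexive polygon and its dual become a dual pair of $1$-reflexive polygons after a change of lattice. To carry this to higher dimensions we consider all faces, and not only vertices and facets.

\begin{definition}
Let $G$ be a non-empty proper face of a lattice polytope $P$. Let $L_G$ and $D_G$ be the intersections of $N$ with the linear spans of $G$ and of $G-G$, respectively. One of the two isomorphisms $L_G/D_G\cong\Z$ sends the vertices of $G$ to a positive integer $l_G$, the \emph{local index} of $G$. An $l$-reflexive polytope is \emph{uniform of type $(d_0,\ldots,d_{n-1})$} if $l_G=d_k$ for every $k$-dimensional face $G$.
\end{definition}

Necessarily $d_0=1$ and $d_{n-1}=l$, and every $l$-reflexive polygon is uniform. The case $n=2$ of the next theorem is~\cite[Proposition~2.3 and Corollary~2.4]{KN12}.

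\begin{thm}\label{thm:uniform}
Let $P$ be a uniform $l$-reflexive polytope of type $(d_0,\ldots,d_{n-1})$. There is a canonical sublattice $\Lambda_P\subseteq N$ of index $d_0\cdots d_{n-1}$ such that:
\begin{enumerate}
\item $P$ is $1$-reflexive with respect to $\Lambda_P$;
\item the volume of a $k$-dimensional proper face with respect to $N$ is $d_0\cdots d_{k-1}$ times its volume with respect to $\Lambda_P$;
\item $lP^*$ is uniform, and $\Lambda_{lP^*}=l\Lambda_P^*$.
\end{enumerate}
\end{thm}

Every $1$-reflexive polytope arises in this way for infinitely many $l$ (Proposition~\ref{prop:exist}). We obtain a ``number $12$'' formula in each dimension, which for $n=2$ is the theorem of Kasprzyk and Nill.

\begin{cor}\label{cor:12}
Let $P$ be as in Theorem~\ref{thm:uniform}, with Ehrhart $h^*$-vector $(h_0^*,\ldots,h_n^*)$ with respect to $\Lambda_P$. Then
$$\frac{n\Vol(\partial P)}{d_{n-2}}+2\sum_{\dim G=n-2}\Vol(G)\Vol(G^*)=12\,d_0\cdots d_{n-3}\sum_{i=0}^nh_i^*\Big(i-\frac n2\Big)^2.$$
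\end{cor}

\subsection{The ``number $24$''}
For a three-dimensional $l$-reflexive polytope put
$$S(P):=\sum_E\Vol(E)\Vol(E^*),$$
where $E$ runs over the edges. If $l=1$ then $S(P)=24$. This follows from work of Batyrev and Dais~\cite{BD96}; see~\cite{BS17,GHS17} for other proofs and generalisations.

Kasprzyk and Nill found a $2$-reflexive tetrahedron with $S(P)=28$. They conjectured that if $P$ is a $1$-reflexive polytope $Q$ with respect to $\LE{P}$, then $lP^*$ with respect to $\LE{lP^*}$ is isomorphic to $Q^*$, and $S(P)=24$~\cite[Conjecture~3.2]{KN12}. They also asked whether every $l$-reflexive polytope is $1$-reflexive with respect to its vertex lattice~\cite[\S3.4]{KN12}.

\begin{thm}\label{thm:24}
For a three-dimensional $l$-reflexive polytope $P$ the following are equivalent:
\begin{enumerate}
\item all edges of $P$ have the same local index;
\item $P$ is $1$-reflexive with respect to $\LE{P}$, and $\LE{lP^*}=l\LE{P}^*$;
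\item $P$ is $1$-reflexive with respect to $\LV{P}$, and $S(P)=24$.
\end{enumerate}
Moreover, $S(P)\geq24$ whenever $P$ is $1$-reflexive with respect to $\LV{P}$.
\end{thm}

Thus, under the hypothesis of the conjecture, its conclusion holds exactly when $P$ is uniform. There is a counterexample for every $l\geq2$ (Subsection~\ref{sec:counter}). With no hypothesis on $P$ even the inequality fails, and we can list all the possibilities.

\begin{thm}\label{thm:range}
As $P$ ranges over the three-dimensional reflexive polytopes of arbitrary index, the values of $S(P)$ are precisely the even integers greater than or equal to $8$.
\end{thm}

\subsection{Universality}
Up to linear equivalence there are only finitely many reflexive polygons of arbitrary index~\cite{KN12}. In higher dimensions the opposite extreme occurs.

\begin{thm}\label{thm:universal}
Let $R\subset\Q^n$ be a rational polytope of dimension $n\geq3$, no two of whose facets are parallel. There is a dense set of points $o$ in the interior of $R$ such that $R-o$ is $l$-reflexive, for some $l$ and some lattice in $\Q^n$, and is not $1$-reflexive with respect to any lattice.
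\end{thm}

\begin{cor}\label{cor:universal}
Every rational polytope of dimension at least three is projectively equivalent to an $l$-reflexive polytope for some $l$. In particular, every combinatorial type of three-dimensional polytope occurs.
\end{cor}

So the question on the vertex lattice has a negative answer in every dimension $n\geq3$, and the number of vertices cannot be bounded in terms of $n$ alone.

\subsection{Organisation of the paper}
Section~\ref{sec:dim2} proves Theorem~\ref{thm:12}, and Section~\ref{sec:lattice} treats uniform polytopes. Section~\ref{sec:dim3} contains the proof of Theorem~\ref{thm:24} and the restrictions in Theorem~\ref{thm:range}. The constructions for Theorems~\ref{thm:range} and~\ref{thm:universal} are in Section~\ref{sec:construct}. We close with explicit examples in Section~\ref{sec:examples}.

\section{Dimension two}\label{sec:dim2}

\subsection{The sequence of a polygon}
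Let $P$ and $l$ be as in Theorem~\ref{thm:12}, and let $T$ be the left-hand side of the inequality. As in~\cite{PRV00,HS02} we encode $P$ by a relation in $SL_2$, but here the entries are rational.

Identify $N$ with $\Z^2$, and identify $M$ with $\Z^2$ by letting $e$ act as $\det(\,\cdot\,,e)$. Let $w_1,\ldots,w_m$ be the vertices of $P$ in anticlockwise order, with indices modulo $m$. Let $e_i$ be the vertex of $lP^*$ with $\det(w_i,e_i)=\det(w_{i+1},e_i)=l$. Then
$$w_{i+1}-w_i=a_ie_i,\qquad e_i-e_{i-1}=-b_iw_i,$$
where $a_i=\det(w_i,w_{i+1})/l$ and $b_i=\det(e_{i-1},e_i)/l$ are positive rational numbers. Set
$$x_{2i-1}:=(-1)^iw_i,\quad x_{2i}:=(-1)^{i+1}e_i,\quad c_{2i-1}:=b_i,\quad c_{2i}:=a_i.$$
For all $j$ we have
\begin{equation}\label{eq:rec}
x_{j-1}+x_{j+1}=c_jx_j,\qquad\det(x_j,x_{j+1})=-l,\qquad x_{j+2m}=(-1)^mx_j.
\end{equation}
Consequently
\begin{equation}\label{eq:word}
A(c_{2m})\cdots A(c_1)=\pm I,\qquad\text{where }A(c):=\begin{pmatrix}c&-1\\1&0\end{pmatrix}.
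\end{equation}
Let $g_j$ be the greatest common divisor of the coordinates of $x_j$. The positive integers $k_j:=c_jg_j$ are the edge lengths of $P$ and $lP^*$, so $T=k_1+\cdots+k_{2m}$. Note that $P$ is $l$-reflexive if and only if all $g_j=1$.

\begin{lemma}\label{lem:integral}
If all $c_j$ are integers then $T\geq12$, with equality if and only if $P$ is $l$-reflexive.
\end{lemma}
\begin{proof}
By~\eqref{eq:rec} the pairs $x_j,x_{j+1}$ are all bases of one lattice $\Lambda$, and the form $\det/l$ identifies $\Lambda$ with its dual. With respect to $\Lambda$ the polygon $P$ is therefore $1$-reflexive, with dual $\conv\{e_1,\ldots,e_m\}$, and the edge lengths of these two polygons are the $c_j$. The classical theorem gives $\sum c_j=12$. Hence $T=\sum c_jg_j\geq12$, with equality exactly when all $g_j=1$.
\end{proof}

\subsection{Non-integral entries}
We shall use Mahler's inequality~\cite{Mah39}: a convex polygon with the origin in its interior satisfies $\Vol(P)\Vol(P^*)\geq27$.

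\begin{lemma}\label{lem:mahler}
Suppose that $T\leq12$ and that some $c_j$ is not an integer. Then $T=12$, every integral entry has $g_j=1$, and every non-integral entry equals $1/g_j$. Either there are exactly two non-integral entries, or there are exactly three and all of them equal $1/2$.
\end{lemma}
\begin{proof}
We have $\sum a_i=\Vol(P)/l$ and $\sum b_i=l\Vol(P^*)$, so $\sum c_j\geq2\sqrt{27}>31/3$. The excesses $k_j-c_j=k_j(1-1/g_j)$ therefore sum to less than $5/3$.

By~\eqref{eq:word} each $A(c_j)$ is, up to sign, the inverse of a product of the others. Hence at least two entries are non-integral, and each of these has excess at least $1/2$. It follows that $T>31/3+1$, so $T=12$. An integral entry with $g_j>1$ would have excess at least $1$, and a non-integral entry with $k_j\geq2$ would have excess at least $4/3$. Both are too large. The last claim holds because $1/2+1/2+2/3=5/3$.
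\end{proof}

The non-integral entries cut the cyclic sequence $(c_j)$ into \emph{runs} of positive integers, some of which may be empty.

\begin{lemma}\label{lem:three}
In Lemma~\ref{lem:mahler} there cannot be three non-integral entries.
\end{lemma}
\begin{proof}
Suppose that there are. Some $x_j$ is divisible by $2$, so $l$ is even. Renumber so that $c_1,\ldots,c_r$ is a non-empty run. Modulo $2$, the vectors $x_0$ and $x_{r+1}$ vanish and $x_1,\ldots,x_r$ do not. Since consecutive determinants are even, $x_1,\ldots,x_r$ are all congruent. Summing~\eqref{eq:rec} over the run gives
$$(c_1+\cdots+c_r)x_1\equiv2(r-1)x_1\equiv0\pmod2.$$
So every run has even sum. But the runs have total sum $12-3=9$.
\end{proof}

\begin{lemma}\label{lem:two}
In Lemma~\ref{lem:mahler} there cannot be exactly two non-integral entries.
\end{lemma}
\begin{proof}
Suppose that these entries are $1/q$ and $1/q'$. The two runs have total sum $10$. Write the matrix of a run $c_1,\ldots,c_r$ as
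$$X=A(c_r)\cdots A(c_1)=\begin{pmatrix}K&-U\\V&Z\end{pmatrix},\qquad KZ+UV=1.$$
Here $K=K_r$ is computed from $K_{-1}=0$, $K_0=1$ and $K_i=c_iK_{i-1}-K_{i-2}$. Reversing the run exchanges $U$ and $V$. For all $\alpha,\beta$ we have
\begin{equation}\label{eq:sandwich}
A(\alpha)XA(\beta)=\begin{pmatrix}\alpha\beta K-\alpha U-\beta V-Z&V-\alpha K\\\beta K-U&-K\end{pmatrix}.
\end{equation}

Choose a run of sum at most $5$, say with $\beta=1/q$ before it and $\alpha=1/q'$ after it. By~\eqref{eq:word} the matrix~\eqref{eq:sandwich} is, up to sign, inverse to the matrix of the other run. In particular it is integral. Thus $q$ and $q'$ divide $K$. Multiplying the top left entry by $q'$ gives $q\mid q'V$, so $q\mid q'$. By symmetry $q=q'$, and we obtain
\begin{equation}\label{eq:cong}
q\mid K\qquad\text{and}\qquad K/q\equiv U+V\pmod q.
\end{equation}

If $q=2$ we can reduce~\eqref{eq:word} modulo $3$. The abelianisation map $SL_2(\FF_3)\to\Z/3$ sends $-I$ to $0$ and $A(c)=\smat1c01\smat0{-1}10$ to $c$. This is incompatible with $\sum c_j=11$. Hence $q\geq3$. If $K=0$ then $U+V=\pm2$, contradicting~\eqref{eq:cong}. Hence $\abs K\geq3$.

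Up to reversal, the runs of sum at most $5$ with at least three entries are
\begin{gather*}
(1,1,c)\text{ for }c\leq3,\quad(1,2,1),\quad(2,1,2),\quad(1,3,1),\quad(1,2,2),\\
(1,1,1,1),\quad(1,1,2,1),\quad(1,1,1,2),\quad(1,1,1,1,1),
\end{gather*}
with $K=-1,0,0,1,1,-1,-1,-2,0$ respectively. So our run has at most two entries, and up to reversal it appears in the following table.
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
\text{run}&(3)&(4)&(5)&(1,4)&(2,2)&(2,3)\\\hline
K&3&4&5&3&3&5\\\hline
U+V&2&2&2&5&4&5\\\hline
\end{array}$$
In each case $q=K$, and only $(2,2)$ satisfies~\eqref{eq:cong}.

For this run~\eqref{eq:sandwich} equals $\smat01{-1}{-3}$. The other run therefore has matrix $\pm\smat31{-1}0$. It has sum $6$ and an even number of entries. With two entries we would have $Z=-1$, and with six the matrix would be $A(1)^6=I$. With four entries $Z=1-c_2c_3$, so the run is $(c,1,1,4-c)$. By~\eqref{eq:sandwich} its matrix is $\smat{-3}1{-1}0$, a contradiction.
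\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:12}]
If all $c_j$ are integers, apply Lemma~\ref{lem:integral}. Otherwise some $g_j>1$, so $P$ is not $l$-reflexive, and Lemmas~\ref{lem:mahler}--\ref{lem:two} show that $T>12$.
\end{proof}

\section{Change of lattice}\label{sec:lattice}

\subsection{Local indices}
\begin{lemma}\label{lem:index}
Let $G$ be a non-empty proper face of an $l$-reflexive polytope. Then $l_Gl_{G^*}=l$. If $G$ is a facet of a proper face $H$, then $r:=l_H/l_G$ is an integer and
\begin{equation}\label{eq:step}
L_G+D_H=L_G+rL_H=D_H+rL_H.
\end{equation}
\end{lemma}
\begin{proof}
We have $L_{G^*}=M\cap D_G^\perp$ and $D_{G^*}=M\cap L_G^\perp$. The pairing between $L_{G^*}/D_{G^*}$ and $L_G/D_G$ is therefore perfect, which gives $l_Gl_{G^*}=l$.

The map $L_G/D_G\to L_H/D_H$ sends $l_G$ to $l_H$, so it is multiplication by $r$. Hence $r$ is an integer and $L_G+D_H$ has index $r$ in $L_H$. Since $L_H/L_G$ and $L_H/D_H$ are both infinite cyclic, \eqref{eq:step} follows.
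\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\Phi$ be a flag $\{v\}=G_0\subset\cdots\subset G_{n-1}$ of faces with $\dim G_k=k$. Write $L_k:=L_{G_k}$, $D_k:=D_{G_k}$ and $r_k:=d_k/d_{k-1}$, and define
$$\Lambda_\Phi:=\Z v+d_0D_1+d_1D_2+\cdots+d_{n-2}D_{n-1}.$$
By~\eqref{eq:step} we have $d_kL_k\subseteq d_{k-1}L_{k-1}+d_{k-1}D_k$. Since $L_0=\Z v$, induction gives $d_kL_k\subseteq\Lambda_\Phi$ for all $k$. In particular $lN\subseteq\Lambda_\Phi$.

We claim that $\Lambda_\Phi$ does not depend on $\Phi$. Any two flags are connected by moves which change one face at a time. So it suffices to prove that $\Lambda_{\Phi'}\subseteq\Lambda_\Phi$ when $\Phi'$ differs from $\Phi$ only in dimension $k$. If $k=0$, the new vertex lies in $v+D_1$ and $d_0=1$. If $k\geq1$, applying~\eqref{eq:step} to both flags gives
$$D_k'\subseteq L_{k-1}+r_kN\subseteq D_k+r_kN.$$
For $k=n-1$ this yields $d_{k-1}D_k'\subseteq d_{k-1}D_k+lN\subseteq\Lambda_\Phi$. For $k<n-1$, both $D_k$ and $D_k'$ lie in the saturated sublattice $D_{k+1}$, so $d_{k-1}D_k'\subseteq d_{k-1}D_k+d_kD_{k+1}\subseteq\Lambda_\Phi$. This proves the claim, and we put $\Lambda_P:=\Lambda_\Phi$.

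Choose $e_1,\ldots,e_{n-1}$ such that $e_1,\ldots,e_k$ is a basis of $D_k$ for each $k$. Then
$$v,\ d_0e_1,\ \ldots,\ d_{n-2}e_{n-1}$$
is a basis of $\Lambda_P$. As $\Z v+D_{n-1}$ has index $l$ in $N$, the index of $\Lambda_P$ is $d_0\cdots d_{n-1}$. Every face belongs to some flag, so this basis also gives~(ii). It shows further that $\Lambda_P$ contains all vertices and that $\pro{u_F}{\Lambda_P}=l\Z$ for every facet $F$. This is~(i).

By Lemma~\ref{lem:index}, $lP^*$ is uniform of type $(l/d_{n-1},\ldots,l/d_0)$. Using the flag dual to $\Phi$, and writing $u:=u_{G_{n-1}}$, we get
$$\Lambda_{lP^*}=\Z u+\sum_{k=0}^{n-2}\frac l{d_{k+1}}(M\cap L_k^\perp).$$
We have seen that $u\in l\Lambda_P^*$. Let $y\in M\cap L_k^\perp$. It vanishes on $v$ and on $D_j$ for $j\leq k$. By~\eqref{eq:step} its values on $D_{k+1}$ are divisible by $r_{k+1}$. For $j\geq k+2$ we have $d_{k+1}\mid d_{j-1}$. Thus $\pro y{\Lambda_P}\subseteq d_{k+1}\Z$, and so $\Lambda_{lP^*}\subseteq l\Lambda_P^*$. Both lattices have index $l^n/(d_0\cdots d_{n-1})$ in $M$, which proves~(iii).
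\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary~\ref{cor:12}]
Batyrev and Schaller~\cite[\S5]{BS17} proved that an $n$-dimensional $1$-reflexive polytope $Q$ satisfies
$$n\Vol(Q)+2\sum_{\dim G=n-2}\Vol(G)\Vol(G^*)=12\sum_{i=0}^nh_i^*\Big(i-\frac n2\Big)^2.$$
Apply this to $P$ with respect to $\Lambda_P$, and note that $\Vol(Q)=\Vol(\partial Q)$. By Theorem~\ref{thm:uniform} the edges $G^*$ have the same length with respect to $l\Lambda_P^*$ as with respect to $M$. Now multiply by $d_0\cdots d_{n-3}$ and use Theorem~\ref{thm:uniform}(ii).
\end{proof}

For a prime $p$ we write $\Zp$ for the localisation of $\Z$ at $p$.

\begin{prop}\label{prop:exist}
Let $Q$ be $1$-reflexive with respect to a lattice $\Lambda$. There is an integer $m\geq1$ such that, for every chain $1=d_0\mid d_1\mid\cdots\mid d_{n-1}=l$ with $l$ coprime to $m$, the polytope $Q$ is uniform of type $(d_0,\ldots,d_{n-1})$ with respect to some lattice $N\supseteq\Lambda$, and $\Lambda_Q=\Lambda$.
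\end{prop}
\begin{proof}
Form $D_G$ and $L_G$ with respect to $\Lambda$. Since $SL_n(\Z)$ is Zariski dense in $SL_n$, there is a basis $z_0,\ldots,z_{n-1}$ of $\Lambda$ with the following property. For every $k$-dimensional proper face $G$, the projections of $D_G$ to the first $k$ coordinates and of $L_G$ to the first $k+1$ coordinates have images of finite index. Let $m$ be the product of all these indices, and put $N:=\bigoplus_j\Z z_j/d_j$.

All local indices with respect to $\Lambda$ equal $1$, and at primes $p\nmid l$ the two lattices agree. Let $p\mid l$. Then $L_G\otimes\Zp$ has a basis $f_0,\ldots,f_k$ with $f_j\in z_j+\sum_{i>j}\Zp z_i$, whose first $k$ members span $D_G\otimes\Zp$. The vectors $f_j/d_j$ form part of a basis of $N\otimes\Zp$. Modulo $D_G\otimes\Zp$, a vertex of $G$ is a unit multiple of $f_k$. Hence the local index of $G$ with respect to $N$ is $d_k$.

The same bases show that $d_{k-1}x\in\Lambda$ for every $x\in N$ parallel to $G$. Thus $\Lambda_Q\subseteq\Lambda$, and both have index $d_0\cdots d_{n-1}$ in $N$.
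\end{proof}

\section{Dimension three}\label{sec:dim3}
In this section $P$ is a three-dimensional $l$-reflexive polytope.

\subsection{The edge lattice}
Haase and Nill~\cite{HN08} proved that the lattice points on the edges of a three-dimensional $1$-reflexive polytope generate the same lattice as all its boundary lattice points. This is the whole lattice, since a facet contains a unimodular triangle at height one.

\begin{proof}[Proof of Theorem~\ref{thm:24}]
Assume~(i), so that $P$ is uniform. Since $d_0=1$, the lattice $\Lambda_P$ contains every point of $N$ on an edge of $P$. By the result of Haase and Nill, $\LE{P}=\Lambda_P$. Likewise $\LE{lP^*}=\Lambda_{lP^*}$, and~(ii) follows from Theorem~\ref{thm:uniform}.

Assume~(ii). Passing to the edge lattices changes no edge length, so $S(P)=24$ by the case $l=1$. A $1$-reflexive polytope remains $1$-reflexive with respect to its vertex lattice. This gives~(iii).

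Now suppose only that $P$ is $1$-reflexive with respect to $\LV{P}$. Then the lattice
$$B:=\{x\in N\mid\pro{u_F}x\in l\Z\text{ for every facet }F\}$$
contains the vertices, and $P$ is $1$-reflexive with respect to $B$. We have $B\subseteq N$, and $lB^*\subseteq M$ because $lN\subseteq B$. Measuring the edges of $P$ in $B$ and those of $lP^*$ in $lB^*$ gives the sum $24$. Enlarging a lattice cannot decrease lengths, so $S(P)\geq24$.

If equality holds, then $D_E\subseteq B$ and $D_{E^*}\subseteq lB^*$ for every edge $E$. Let $v$ be a vertex of $E$. Since $E$ has local index $1$ with respect to $B$, we have $B\cap L_E=\Z v+D_E$, and this has index $l_E$ in $L_E$. Let $f$ generate $D_{E^*}$. It maps $N$ onto $\Z$ with kernel $L_E$. It is primitive in $lB^*$, so it maps $B$ onto $l\Z$. Therefore $[N:B]=l\cdot l_E$, and $l_E$ does not depend on $E$. Thus~(iii) implies~(i).
\end{proof}

\subsection{A weighted identity}
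The number $24$ survives for every $P$ if the edges are weighted by their local indices. The following formula is a form of the stringy Libgober--Wood identity of Batyrev and Schaller~\cite[\S4]{BS17}. When the origin is the only interior lattice point it is a case of~\cite[Theorem~B]{BS18}. We give a direct proof. Put $\kappa(x):=\max_F\pro{u_F}x$.

\begin{prop}\label{prop:weighted}
We have
$$\sum_El_E\Vol(E)\Vol(E^*)+(l^2-1)\Vol(\partial P)=24\sum_{x\in P\cap N}\big(l-\kappa(x)\big).$$
\end{prop}
\begin{proof}
We compute the residue $\rho$ of $f(s):=\sum_{x\in N}\exp(-s\kappa(x))$ at $s=0$ in two ways. Write $b:=\Vol(\partial P)$.

Let $L$ be the Ehrhart quasi-polynomial of $P/l$, and put $\nu(j):=L(j)+L(-j)$. This is an even quasi-polynomial of period $l$ with $\nu(0)=2$. By Ehrhart--Macdonald reciprocity, for $j\geq1$ it counts the lattice points with $\kappa(x)=j$. Every plane $\pro{u_F}x=j$ contains lattice points, so $\nu(j)\sim bj^2/(2l^2)$. Hence for $0\leq j<l$ and $m\in\Z$,
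$$\nu(j+lm)=\tfrac b2m(m+1)+(m+1)\nu(j)-m\,\nu(l-j).$$
Since $f(s)=-1+\sum_{j\geq0}\nu(j)\exp(-sj)$, the residue is the average of the constant terms of the $l$ constituents of $\nu$. These are obtained by setting $m=-j/l$, and we find
\begin{equation}\label{eq:res}
l^2\rho=-\frac{b(l^2-1)}{12}+2\sum_{x\in P\cap N}\big(l-\kappa(x)\big).
\end{equation}

Next, choose a unimodular refinement of the spanning fan of $P$. Let $e_i$ be the primitive ray generators, let $a_i:=\kappa(e_i)$, and let $\delta_i$ be the number of two-dimensional cones, or \emph{walls}, containing $e_i$. Summing over the relative interiors of the cones gives
$$f(s)=\sum_\sigma\prod_{e_i\in\sigma}\big(\gamma_i-\tfrac12\big),\qquad\gamma_i:=\tfrac12\coth\frac{sa_i}2=\frac1{sa_i}+\frac{sa_i}{12}+O(s^3).$$
On expanding, the terms $\gamma_i\gamma_j$ cancel and $\gamma_j$ has coefficient $1-\delta_j/4$. For a wall $\{i,j\}$, let $e'$ and $e''$ be the remaining generators of the two adjacent maximal cones. Then
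$$\rho=\frac1{12}\sum_{\{i,j\}}\frac{\kappa(e')+\kappa(e'')}{a_ia_j}+\sum_j\frac{1-\delta_j/4}{a_j}.$$
Write $e'+e''+\alpha_{ij}e_i+\alpha_{ji}e_j=0$. Noether's formula for the complete unimodular fan in $N/\Z e_j$ reads $\sum_i\alpha_{ij}=12-3\delta_j$; see~\cite{PRV00}. Therefore
$$\rho=\frac1{12}\sum_{\{i,j\}}\frac{\kappa(e')+\kappa(e'')+\alpha_{ij}a_i+\alpha_{ji}a_j}{a_ia_j}.$$
If the two maximal cones lie over the facets $F'$ and $F''$, the numerator equals $\pro{u_{F''}-u_{F'}}{e''}$. This is $\Vol(E^*)$ when the wall lies over an edge $E$, and zero otherwise. The sum of $1/(a_ia_j)$ over the walls lying over $E$ is the normalised area of $\conv(0,E/l)$, which is $l_E\Vol(E)/l^2$. So $12l^2\rho=\sum_El_E\Vol(E)\Vol(E^*)$. Now compare with~\eqref{eq:res}.
\end{proof}

\begin{cor}\label{cor:even}
$S(P)$ is even and at least $8$.
\end{cor}
\begin{proof}
Suppose that $l$ is even, and let $E$ be an edge. By Lemma~\ref{lem:index} one of $l_E$ and $l_{E^*}$ is even, say $l_E$. Let $v$ be a vertex of $E$ and let $e$ generate $D_E$. Then $v\in\Z e+2N$, and since $v$ is primitive, $v\equiv e\pmod{2N}$. The other vertex $v\pm\Vol(E)e$ is primitive too, so $\Vol(E)$ is even. Thus every term of $S(P)$ is even, and there are at least six terms.

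Suppose that $l$ is odd. All $l_E$ are odd, so $S(P)$ is even by Proposition~\ref{prop:weighted}. If $S(P)=6$, then $P$ is a tetrahedron and all edges of $P$ and $lP^*$ have length one. The four vertices are then distinct in $N/2N$. Any three of them lie in an affine plane $\pro{u_F}x=1$ over $\FF_2$, and so are linearly independent. Hence each vertex is the sum of the other three modulo $2$, and every $u_F$ is odd on all four vertices. The $u_F$ are therefore congruent modulo $2$, so the edges of $lP^*$ have even length. This is a contradiction.
\end{proof}

\section{Constructing $l$-reflexive polytopes}\label{sec:construct}

\subsection{Choosing the lattice prime by prime}
Suppose that for every prime $p$ we are given a $\Zp$-lattice $N_p\subset\Q^n$, with $N_p=\Zp^n$ for almost all $p$. Then $N:=\bigcap_pN_p$ is a lattice with localisations $N_p$. Let $M_p$ be the dual of $N_p$. A polytope $P$ is $l$-reflexive with respect to $N$ if and only if, for every $p$, the vertices of $P$ and of $lP^*$ are primitive elements of $N_p$ and of $M_p$. For $p\nmid l$ it suffices that they lie in $N_p$ and $M_p$, because incident vertices pair to the unit $l$. The power of $p$ in an edge length can also be read off from $N_p$ or $M_p$.

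Let $R$ be a lattice polytope in $\Z^n$ with facet inequalities $a_F(x)\leq b_F$, where the $a_F$ are primitive integral linear forms. For a rational interior point $o$ put $h_F:=b_F-a_F(o)$. The vertices of $(R-o)^*$ are the forms $a_F/h_F$. Its edge vectors are
$$\varphi_{F,G}:=a_F/h_F-a_G/h_G,$$
for adjacent facets $F$ and $G$. Note that $\varphi_{F,G}$ vanishes on $(F\cap G)-o$.

\begin{lemma}\label{lem:local}
Suppose that $n\geq3$ and that $R$ has no parallel facets. The following holds for all primes $p$ exceeding a bound which depends only on $R$. Suppose that $o\in\Zp^n$, that $h_F$ has $p$-adic valuation $k\geq1$ for one facet $F$, and that $h_G$ is a unit for all other facets $G$. Then there is a lattice $N_p$ with respect to which all vertices and all edge vectors of $R-o$ and of $p^k(R-o)^*$ are primitive. Moreover, $R-o$ is not $1$-reflexive with respect to any lattice.
\end{lemma}
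\begin{proof}
Take $p$ larger than the number of faces of $R$. Take it also so large that, modulo $p$, the forms $a_G$ are pairwise independent, the vertices are distinct, and $a_G(v)\not\equiv b_G$ for every vertex $v\notin G$. For a vertex $v\notin F$ the number $a_F(v-o)=a_F(v)-b_F+h_F$ is then a unit. So $a_F(v-o)/h_F$ is not an integer, which proves the last claim.

Let $H\subset\FF_p^n$ be the kernel of $a_F$. Consider its intersections with the following subspaces:
\begin{enumerate}
\item the kernel of $a_G$, for $G\neq F$;
\item the span of $v-o$, for a vertex $v$;
\item the kernel of $\varphi_{G,G'}$, for adjacent facets $G,G'\neq F$.
\end{enumerate}
All these intersections are proper subspaces of $H$. For~(i) this follows from independence, and for~(ii) from $\dim H\geq2$. For~(iii), the form $\varphi_{G,G'}$ is non-zero modulo $p$. It vanishes at $v-o$ for a vertex $v\in(G\cap G')\setminus F$, and $a_F$ does not. There are fewer than $p$ of these subspaces, so some element of $H$ avoids them all. Lift it to $z\in\Z^n$ with $a_F(z)=0$, and put
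$$N_p:=\Zp^n+\Zp\,z/p^k.$$

A vector of $\Zp^n$ is primitive in $N_p$ unless it is a multiple of $z$ modulo $p$. Every edge of $R$, and so every vertex, lies in a facet $G\neq F$. For a vertex $v\in G$ we have $a_G(v-o)=h_G\not\equiv0$, so $v-o$ is non-zero modulo $p$, and it is primitive by~(ii). An edge vector of $G$ is non-zero modulo $p$ and is killed by $a_G$, so it is primitive by~(i).

All vertices of $p^k(R-o)^*$ are integral on $N_p$. The forms $p^ka_F/h_F$ and $p^k\varphi_{F,G}$ take a unit value somewhere on $\Zp^n$. For $G,G'\neq F$, the forms $p^ka_G/h_G$ and $p^k\varphi_{G,G'}$ take unit values at $z/p^k$, by~(i) and~(iii). Hence they are all primitive.
\end{proof}

To apply this we use a familiar device.

\begin{lemma}\label{lem:coprime}
Let $r_1,\ldots,r_k$ be distinct non-zero rational numbers, and let $s=t!$. For large $t$ the numbers $1+sr_i$ are pairwise coprime integers of absolute value greater than one, and all their prime factors exceed $t$.
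\end{lemma}
\begin{proof}
For large $t$, each $sr_i$ is a non-zero integer divisible by every prime up to $t$. A prime dividing both $1+sr_i$ and $1+sr_j$ therefore exceeds $t$, and so it divides the numerator of $r_i-r_j$. This is impossible for large $t$.
\end{proof}

\subsection{Arbitrary shapes}
\begin{proof}[Proof of Theorem~\ref{thm:universal}]
It suffices to find $o$ arbitrarily near a given rational interior point. After translating and dilating, we may assume that this point is the origin and that $R$ is a lattice polytope in $\Z^n$. Choose $c\in\Z^n$ such that the numbers $a_F(c)/b_F$ are distinct and non-zero, and let $r_F$ be their reciprocals. Let $s=t!$ with $t$ large, and set
$$o:=-c/s,\qquad m_F:=1+sr_F,\qquad l:=\prod_F\abs{m_F}.$$
Then $h_F=a_F(c)m_F/s$.

If $p\mid l$, then by Lemma~\ref{lem:coprime} we have $p>t$ and $p$ divides exactly one $m_F$. So Lemma~\ref{lem:local} applies, with $k$ the valuation of $l$, and provides $N_p$. Since $l>1$, it also shows that $R-o$ is not $1$-reflexive with respect to any lattice.

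If $p\nmid l$, put $N_p:=\Zp^n+\Zp\,o$. This contains the vertices of $R-o$. The form $a_F/h_F=sa_F/(a_F(c)m_F)$ is integral on $\Zp^n$ because $a_F(c)\mid s$, and its value at $o$ is $-1/m_F$. So it lies in $M_p$.

Thus $R-o$ is $l$-reflexive with respect to $\bigcap_pN_p$, and $o\to0$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
Place the origin in the interior of the given polytope $R$. Choose a rational interior point $w$ of $R^*$ lying on no line through two vertices of $R^*$. The projective map $x\mapsto x/(1-\pro wx)$ takes $R$ to $(R^*-w)^*$, which has no parallel facets. Now apply Theorem~\ref{thm:universal}. The second statement follows because, by Steinitz's theorem, every three-dimensional polytope has a rational realisation~\cite[Lecture~4]{Zie95}.
\end{proof}

\subsection{Arbitrary even sums}\label{sec:sums}
\begin{proof}[Proof of Theorem~\ref{thm:range}]
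By Corollary~\ref{cor:even} it remains to realise $2d+6$ for each integer $d\geq1$. Let $R$ be the pyramid
$$x_1,x_2,x_3\geq0,\qquad x_1+dx_3\leq d,\qquad x_2+x_3\leq1.$$
Its base is the rectangle $[0,d]\times[0,1]\times\{0\}$ and its apex is $(0,0,1)$. Two edges have length $d$ and six have length one. No two facets are parallel, and the normals of adjacent facets are independent modulo every prime. At the exterior point $c=(1,1,1)$ we have $\epsilon_F:=b_F-a_F(c)=\pm1$ for all five facets.

Choose a rational interior point $x$ such that the numbers $r_F:=\epsilon_F(b_F-a_F(x))$ are distinct and different from $1$. Let $s=t!$ with $t$ large, and set
$$q:=1+s,\qquad o:=(c+sx)/q,\qquad m_F:=1+sr_F,\qquad l:=\prod_F\abs{m_F}.$$
Then $o$ is an interior point, $qo\in\Z^3$, and $h_F=\epsilon_Fm_F/q$. By Lemma~\ref{lem:coprime}, $q$ and the $m_F$ are pairwise coprime, and their prime factors exceed $t>\max\{d,8\}$.

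Put $P:=R-o$. We choose each $N_p$ so that, at $p$, the polytope $P$ is $l$-reflexive, its edges have the same lengths as those of $R$, and the edge vectors of $lP^*$ are primitive. If $p\mid l$, this is achieved by Lemma~\ref{lem:local}. If $p\nmid ql$, take $N_p:=\Zp^3$. Then all $h_F$ are units, and each $\varphi_{F,G}$ is non-zero modulo $p$, as required.

Finally, let $p\mid q$. Then $a_F(qo)\equiv-\epsilon_Fm_F\not\equiv0\pmod p$ for every facet $F$. Hence $qo$ is independent modulo $p$ of each edge vector $e$ of $R$. Choose $z\in\Z^3$ whose reduction avoids the eight planes spanned by $qo$ and an edge vector, and put
$$N_p:=\Zp^3+\Zp\,o+\Zp\,z/q.$$
This lattice contains the vertices of $P$, and the forms $a_F/h_F=\pm qa_F/m_F$ are integral on it. For each edge vector $e$, the vectors $e,qo,z$ form a basis of $\Zp^3$. So $e,o,z/q$ is a basis of $N_p$, and $e$ is primitive. Suppose that $e$ belongs to the edge $F\cap G$, with vertex $v$. The form $\varphi_{F,G}/q$ is non-zero modulo $p$, and it vanishes on $e$ and on $q(v-o)\equiv-qo$. It therefore takes a unit value at $z$. Thus $\varphi_{F,G}(z/q)$ is a unit, and $\varphi_{F,G}$ is primitive in $M_p$.

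With respect to $\bigcap_pN_p$, the polytope $P$ is $l$-reflexive with edge lengths $d,d,1,1,1,1,1,1$, and all edges of $lP^*$ have length one. Hence $S(P)=2d+6$.
\end{proof}

\section{Examples and open questions}\label{sec:examples}

\subsection{The conjecture fails for every $l\geq2$}\label{sec:counter}
The following tetrahedra were used in~\cite[\S3.2]{KN12} to show that every index occurs in dimension three. Let $P$ have vertices
$$v_1=(-2l,-1,0),\quad v_2=(2l,0,-1),\quad v_3=(0,1,0),\quad v_4=(0,0,1).$$
It is $l$-reflexive, and the outer normals of the facets opposite these vertices are
$$(1,l,l),\quad(-1,l,l),\quad(1,-3l,l),\quad(-1,l,-3l).$$
The edges $v_1v_3$ and $v_2v_4$ have length $2$, and their duals have length $4l$. The other four edges have length $1$, and their duals have length $2$. Hence $S(P)=16l+8$.

On the other hand $\LE{P}=l\Z\times\Z\times\Z$. With respect to this lattice $P$ is the member $Q$ of the family with $l=1$, which is $1$-reflexive. For $l\geq2$ the polytope $lP^*$ has an edge longer than any edge of $Q^*$. So both conclusions of~\cite[Conjecture~3.2]{KN12} fail.

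\subsection{A pyramid with sum $8$}
Let $P$ be the pyramid with apex $(0,0,-1)$ over the parallelogram with consecutive vertices
$$(1,0,0),\quad(3,35,-5),\quad(-1,0,5),\quad(-3,-35,10).$$
The base has outer normal $(5,0,2)$, and the other facets have, in order, the outer normals
$$(5,-1,-5),\quad(-30,2,-5),\quad(-30,1,-5),\quad(5,-2,-5).$$
Each normal takes the value $5$ on its facet, so $P$ is $5$-reflexive. All edges of $P$ and of $5P^*$ have length one, so $S(P)=8$. The normal of the base takes the value $-2$ at the apex. Hence $P$ is not $1$-reflexive with respect to its vertex lattice.

\subsection{Open questions}
Taking $d=9$ in Subsection~\ref{sec:sums} gives a polytope with $S(P)=24$ which, by Lemma~\ref{lem:local}, is not $1$-reflexive with respect to any lattice. So the condition on the vertex lattice cannot be dropped from Theorem~\ref{thm:24}(iii). We have no description of these further polytopes with $S(P)=24$.

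The indices produced in Section~\ref{sec:construct} are very large. What is the least index in which a given combinatorial type occurs, and which values does $S(P)$ take for a fixed index?

\end{document}
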